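\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\uu}{\underline}
\newcommand{\m}{\mathcal}
\newcommand{\C}{\mathbb C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Schur Chains and Arbitrary Contractive Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all contractive liftings of a row contraction up to unitary equivalence, removing the hypothesis of minimality from a theorem of Dey, Gohm and Haria. The invariant consists of a row isometric summand and a chain of multi-analytic operators and contractions, which are chosen freely one after another subject to one injectivity condition. Its first term is the characteristic function of the lifting. As special cases we parametrize all completely non-unitary row contractions with a given characteristic function, and all states of the Cuntz algebra. For tuples of two or more operators we also show that, even for finite defects, the chain cannot be replaced by finitely many matrix-valued functions depending continuously and rotation covariantly on the lifting, nor by any M\"obius covariant family of such functions.
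\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy and Foias \cite{NF70} classified completely non-unitary contractions by their characteristic functions. Popescu \cite{Po89b} extended this to completely non-coisometric row contractions, with multi-analytic operators in the place of analytic functions, and Dey and Gohm \cite{DG11} attached such operators to liftings. Dey, Gohm and Haria \cite{DGH15} then proved that the \emph{minimal} contractive liftings of a row contraction correspond one-to-one to the contractive multi-analytic operators with injective symbol. In this paper we classify all contractive liftings.

We begin with the objects on the two sides of this correspondence.

(1) Let $d\in\{1,2,\ldots,\infty\}$ and let $\Gamma$ be the full Fock space over $\C^d$. It has an orthonormal basis $e_\alpha$ indexed by the words in $d$ letters, and creation operators $L_je_\alpha=e_{j\alpha}$. We put $\Gamma_0:=\Gamma\ominus\C e_\emptyset$ and identify a Hilbert space $\m G$ with $e_\emptyset\otimes\m G$. An operator $M:\Gamma\otimes\m G\to\Gamma\otimes\m R$ is \emph{multi-analytic} if it intertwines the $L_j\otimes I$. It is determined by its \emph{symbol} $\Theta:=M|_{\m G}$, and we write $M=M_\Theta$. Throughout, the word symbol includes the requirement $\|M_\Theta\|\le1$.

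(2) A \emph{row contraction} $\uu C=(C_1,\ldots,C_d)$ is a contraction from $\m H_C^d$, the direct sum of $d$ copies of $\m H_C$, to $\m H_C$. A \emph{contractive lifting} of $\uu C$ is a row contraction of the form
\[
\uu E=\begin{pmatrix}\uu C&\uu 0\\ \uu B&\uu A\end{pmatrix}
\qquad\text{on}\quad \m H_E=\m H_C\oplus\m H_A .
\]
Two liftings are \emph{unitarily equivalent} if they are intertwined by a unitary which is the identity on $\m H_C$. A lifting is \emph{minimal} if no proper invariant subspace contains $\m H_C$.

Minimality is a serious restriction. It forces $\uu A$ to be completely non-coisometric \cite{DGH15}, and it can be lost when a lifting is lifted again (Example \ref{ex:iter}). Without it the symbol of a lifting need not be injective and does not determine the lifting.

In Section 2 we show that the information missed by a symbol is attached to one subspace of its domain, which we call the Szeg\"o space. On this space we extract a contraction, which leads to a new symbol, and so on. The resulting \emph{Schur chain} classifies isometric colligations.

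Section 3 contains the main result, Theorem \ref{main}. It gives a one-to-one correspondence between all contractive liftings of $\uu C$ and Schur chains, with an explicit model and formulas for both defects. The theorem of \cite{DGH15} is the case in which the chain consists of its first term only.

In Section 4 we consider liftings without row unitary summands. We determine when a single enlarged symbol classifies them, and we parametrize the remaining freedom when it does not. This applies in particular to completely non-unitary row contractions.

It is natural to hope that, at least for finite defects, finitely many matrix-valued functions could do the work of an infinite chain. For $d=1$ one function suffices. In Section 5 we give examples and disprove this for $2\le d<\infty$, under either of two natural requirements on the invariant (Theorem \ref{nogo}). A lemma on symmetric functions is postponed to an appendix.

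The closest earlier work, apart from \cite{DG11,DGH15}, is that of Ball and Vinnikov \cite{BV05}. They completed Popescu's function to a complete invariant of completely non-unitary row contractions by adding a Cuntz weight, an infinite positive operator matrix subject to linear constraints. Our Corollary \ref{cnu} replaces this second invariant by free parameters. Minimal liftings are studied further in \cite{BDR22} and, by means of colligations, in \cite{BDHR23}. The recent model of Martin and Sampat \cite{MS26} concerns the completely non-coisometric case. Several of our tools are known. Lemma \ref{real} is a form of the realization theorem of Ball, Bolotnikov and Fang \cite{BBF07}, splitting off a reachable subspace is Kalman's decomposition, and the Szeg\"o space is the range space of a prediction error as in \cite{Po06}. The idea of a recursion with free parameters comes from the Schur algorithm, and our model resembles the block CMV matrices used for $d=1$ in \cite{Ar08}.

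We close the introduction with some notation. We write $P_{\m X}$ for the orthogonal projection onto $\m X$, and $v^{(d)}$ for the direct sum of $d$ copies of an operator $v$. For a contraction $t:\m H_1\to\m H_2$ let $D_t:=(I-t^*t)^{1/2}$ and $D_{*,t}:=(I-tt^*)^{1/2}$. The closures of their ranges are $\m D_t$ and $\m D_{*,t}$, whose dimensions are the \emph{defect} and the \emph{$*$-defect} of $t$. The Julia operator
\[
\begin{pmatrix}t&D_{*,t}\\ D_t&-t^*\end{pmatrix}:\m H_1\oplus\m D_{*,t}\to\m H_2\oplus\m D_t
\]
is unitary. Hence the isometry $\tilde t:h\mapsto th\oplus D_th$ into $\m H_2\oplus\m D_t$ satisfies
\begin{equation}\label{julia}
\dim\ker\tilde t^{\,*}=\dim\m D_{*,t}.
\end{equation}
A row contraction is a \emph{row isometry} or \emph{row unitary} if it is isometric or unitary as an operator $\m H^d\to\m H$. The minimal isometric dilation $\uu V^T$ of a row contraction $\uu T$ is unique up to a unitary fixing $\m H_T$ \cite{Po89a}. It acts on $\m H_T\oplus(\Gamma\otimes\m D_T)$, as $\tilde{\uu T}$ on $\m H_T^d$ and as $\uu L\otimes I$ on the second summand.

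\section{Functional Models and Colligations}

Let $\Theta:\m G\to\Gamma\otimes\m R$ be a symbol and $\Delta:=(I-M_\Theta^*M_\Theta)^{1/2}$. The functional model of \cite{Po89b,DGH15} consists of
\begin{gather*}
\m K_\Theta:=(\Gamma\otimes\m R)\oplus\overline{\Delta(\Gamma\otimes\m G)},\qquad
W_\Theta\xi:=M_\Theta\xi\oplus\Delta\xi,\\
V_j(\eta\oplus\Delta\xi):=(L_j\otimes I)\eta\oplus\Delta(L_j\otimes I)\xi .
\end{gather*}
Since $(L_i^*\otimes I)\Delta^2(L_j\otimes I)=\delta_{ij}\Delta^2$, the tuple $\uu V$ is a row isometry. The map $W_\Theta:\Gamma\otimes\m G\to\m K_\Theta$ is an isometry which intertwines $\uu L\otimes I$ and $\uu V$. We have
\[
\ker\uu V^*=\m R\oplus\m Q_\Theta,\qquad
\m Q_\Theta:=\overline{\Delta(\Gamma\otimes\m G)}\ominus\overline{\Delta(\Gamma_0\otimes\m G)} .
\]

\begin{definition}
Let $S_\Theta$ be the positive contraction on $\m G$ with
\[
\|S_\Theta g\|=\|P_{\m Q_\Theta}\Delta g\|=\inf\{\|\Delta(g-\xi)\|:\xi\in\Gamma_0\otimes\m G\}.
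\]
The \emph{Szeg\"o space} $\m N_\Theta\subset\m G$ is the closure of the range of $S_\Theta$.
\end{definition}

Thus $\m N_\Theta=\{0\}$ is the \emph{Szeg\"o condition} of \cite{DGH15}. For a scalar Schur function Szeg\"o's theorem gives $S_\Theta^2=\exp\frac1{2\pi}\int_0^{2\pi}\log(1-|\Theta(e^{it})|^2)\,dt$.

The vectors $P_{\m Q_\Theta}\Delta g=P_{\m Q_\Theta}W_\Theta g$ are dense in $\m Q_\Theta$. So there is a unitary $\iota:\m N_\Theta\to\m Q_\Theta$ with $\iota S_\Theta g=P_{\m Q_\Theta}W_\Theta g$. Put $\m X_\Theta:=\m K_\Theta\ominus W_\Theta(\Gamma\otimes\m G)$. Comparing the decompositions
\[
\m K_\Theta=\m X_\Theta\oplus W_\Theta\m G\oplus W_\Theta(\Gamma_0\otimes\m G)
=\uu V\m X_\Theta^d\oplus W_\Theta(\Gamma_0\otimes\m G)\oplus\ker\uu V^*,
\]
and identifying $\m G$ with $W_\Theta\m G$, we obtain a unitary
\begin{equation}\label{utheta}
u_\Theta:\m X_\Theta^d\oplus\m R\oplus\m N_\Theta\to\m X_\Theta\oplus\m G,\qquad
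u_\Theta(x\oplus r\oplus n):=\uu Vx+r+\iota n .
\end{equation}

\begin{lemma}\label{kernel}
For $g\in\m G$ we have $W_\Theta g\in\m Q_\Theta$ if and only if $\Theta g=0$. In this case $g\in\m N_\Theta$ and $\iota g=W_\Theta g$.
\end{lemma}

\begin{proof}
Vectors in $\m Q_\Theta$ have first component zero, which gives one direction. If $\Theta g=0$ then $\Delta^2g=g$, so $\langle\Delta g,\Delta\xi\rangle=\langle g,\xi\rangle=0$ for $\xi\in\Gamma_0\otimes\m G$. Hence $W_\Theta g\in\m Q_\Theta$ and $\|S_\Theta g\|=\|g\|$. As $0\le S_\Theta\le I$, we get $S_\Theta g=g$ and $\iota g=W_\Theta g$.
\end{proof}

A \emph{colligation} with input space $\m R$, output space $\m G$ and state space $\m H$ is an isometry
\[
U:\m H^d\oplus\m R\to\m H\oplus\m G .
\]
Given unitaries $\rho:\m R\to\m R'$ and $v:\m G\to\m G'$, we call $U$ and $U'$ \emph{isomorphic over} $(\rho,v)$ if $U'(w^{(d)}\oplus\rho)=(w\oplus v)U$ for some unitary $w:\m H\to\m H'$. The \emph{reachable subspace} of $U$ is the smallest closed subspace $\m X\subset\m H$ with $U(\m X^d\oplus\m R)\subset\m X\oplus\m G$.

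Let $\uu V^U$ be the row isometry on $\m H\oplus(\Gamma\otimes\m G)$ which equals $U$ on $\m H^d$ and $\uu L\otimes I$ on the second summand. Then $U\m R\subset\ker(\uu V^U)^*$. Hence $Z(e_\alpha\otimes r):=V^U_\alpha Ur$ defines an isometry $Z$ on $\Gamma\otimes\m R$, and both $Z$ and $Z^*$ intertwine $\uu L\otimes I$ and $\uu V^U$. It follows that $Z^*|_{\Gamma\otimes\m G}$ is a contractive multi-analytic operator. We call its symbol the \emph{symbol of $U$}. The smallest $\uu V^U$-invariant subspace containing $U\m R$ and $\Gamma\otimes\m G$ is
\begin{equation}\label{reach}
\m X\oplus(\Gamma\otimes\m G)=\overline{Z(\Gamma\otimes\m R)+\Gamma\otimes\m G}.
\end{equation}
In particular $U$ and its restriction to $\m X^d\oplus\m R$ have the same symbol.

\begin{lemma}\label{real}
Let $U_\Theta$ be the restriction of $u_\Theta$ to $\m X_\Theta^d\oplus\m R$.
\begin{itemize}
\item[(a)] The colligation $U_\Theta$ has symbol $\Theta$ and reachable subspace $\m X_\Theta$.
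\item[(b)] If $U$ has symbol $\Theta$ and reachable subspace $\m X$, then its restriction to $\m X^d\oplus\m R$ is isomorphic to $U_\Theta$ over $(I,I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The unitary $I\oplus W_\Theta$ identifies $\m X_\Theta\oplus(\Gamma\otimes\m G)$ with $\m K_\Theta$. It turns $\uu V^{U_\Theta}$ into $\uu V$, and $Z$ into the inclusion of $\Gamma\otimes\m R$. So the multi-analytic operator is $M_\Theta$. Since $\Gamma\otimes\m R+W_\Theta(\Gamma\otimes\m G)$ is dense in $\m K_\Theta$, the second assertion follows from \eqref{reach}.

(b) For $\eta\in\Gamma\otimes\m R$ and $\xi\in\Gamma\otimes\m G$ we have $\langle Z\eta,\xi\rangle=\langle\eta,M_\Theta\xi\rangle=\langle\eta\oplus0,W_\Theta\xi\rangle$. Therefore $(\eta\oplus0)+W_\Theta\xi\mapsto Z\eta+\xi$ extends to a unitary from $\m K_\Theta$ onto the space \eqref{reach}. It intertwines $\uu V$ with $\uu V^U$ and sends $W_\Theta\xi$ to $\xi$ and $r$ to $Ur$. Its restriction $\m X_\Theta\to\m X$ is the required isomorphism.
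\end{proof}

To describe what lies beyond the reachable subspace we need more parameters. Call an operator $b:\m N\to\m G^d$ \emph{full} if the coordinates of the vectors in its range span a dense subspace of $\m G$. This only says that $\m G$ is no larger than necessary.

\begin{definition}\label{chain}
A \emph{Schur chain} with input space $\m R_0$ and output space $\m G_0$ is a list
\[
\sigma=(\Theta_0,b_1,\Theta_1,b_2,\Theta_2,\ldots;\uu Y)
\]
of the following data.
\begin{itemize}
\item[(i)] For $n\ge0$, a symbol $\Theta_n:\m G_n\to\Gamma\otimes\m R_n$. We put $\m N_n:=\m N_{\Theta_n}$.
\item[(ii)] For $n\ge1$, a full contraction $b_n:\m N_{n-1}\to\m G_n^d$, where $\m G_n$ is any Hilbert space. We put $\m R_n:=\m D_{*,b_n}\subset\m G_n^d$.
\item[(iii)] A row isometry $\uu Y$ on a Hilbert space $\m H_Y$.
\end{itemize}
Chains $\sigma$ and $\sigma'$ are \emph{equivalent over} $(\rho_0,v_0)$ if $\uu Y$ and $\uu Y'$ are unitarily equivalent and there are unitaries $v_n:\m G_n\to\m G_n'$, $n\ge1$, such that, with $\rho_n:=v_n^{(d)}|_{\m R_n}$ for $n\ge1$,
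\[
\Theta_n'v_n=(I\otimes\rho_n)\Theta_n,\qquad b_{n+1}'v_n|_{\m N_n}=v_{n+1}^{(d)}b_{n+1}\qquad(n\ge0).
\]
\end{definition}

These identities imply, in turn, $v_n\m N_n=\m N_n'$ and $\rho_{n+1}\m R_{n+1}=\m R_{n+1}'$. A term of a chain affects the later terms only through the spaces on which they act. Zero spaces are allowed. If $\m G_n=\{0\}$ then all later $\m G_k$ vanish, and this is forced when $\Theta_{n-1}$ satisfies the Szeg\"o condition. Also $\dim\m G_n\le d^n\dim\m G_0$. So if $d$, $\dim\m R_0$ and $\dim\m G_0$ are finite, all $\Theta_n$ are matrix-valued and all $b_n$ are matrices.

Every chain has a model. Write $\m X_n:=\m X_{\Theta_n}$ and $u_n:=u_{\Theta_n}$, and let
\[
\m H_\sigma:=\m X_0\oplus\m G_1\oplus\m X_1\oplus\m G_2\oplus\cdots\oplus\m H_Y .
\]
The isometries $j_n:\m G_n^d\to\m N_{n-1}\oplus\m R_n$ given by $j_ng:=b_n^*g\oplus D_{*,b_n}g$, together with the identity on the other summands, define an isometry
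\[
J_\sigma:\m H_\sigma^d\oplus\m R_0\to\bigoplus_{n\ge0}(\m X_n^d\oplus\m R_n\oplus\m N_n)\oplus\m H_Y^d .
\]
The \emph{model colligation} is
\begin{equation}\label{model}
U_\sigma:=\Big(\bigoplus_{n\ge0}u_n\oplus\uu Y\Big)J_\sigma:\ \m H_\sigma^d\oplus\m R_0\to\m H_\sigma\oplus\m G_0 .
\end{equation}
Explicitly, it equals $u_0$ on $\m R_0$, $u_n$ on $\m X_n^d$ and $\uu Y$ on $\m H_Y^d$, and
\begin{equation}\label{modelG}
U_\sigma g=u_{n-1}(b_n^*g)+u_n(D_{*,b_n}g)\qquad(g\in\m G_n^d,\ n\ge1).
\end{equation}

\begin{theorem}\label{coll}
Every colligation is isomorphic over $(I,I)$ to a model $U_\sigma$, where $\Theta_0$ is its symbol. Two models $U_\sigma$ and $U_{\sigma'}$ are isomorphic over $(\rho,v)$ if and only if $\sigma$ and $\sigma'$ are equivalent over $(\rho,v)$.
\end{theorem}

\begin{proof}
\emph{One step of the recursion.} Let $U$ have symbol $\Theta$ and reachable subspace $\m X$. Put
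\[
\m Q:=(\m X\oplus\m G)\ominus U(\m X^d\oplus\m R),\qquad \m H^\circ:=\m H\ominus\m X .
\]
By Lemma \ref{real}(b) and \eqref{utheta} we may identify $\m X$ with $\m X_\Theta$ and $\m Q$ with $\m Q_\Theta$. The unitary $\iota:\m N_\Theta\to\m Q$ is then determined by
\begin{equation}\label{iota}
\iota S_\Theta g=P_{\m Q}g\qquad(g\in\m G).
\end{equation}
Since $U$ is isometric, it maps $(\m H^\circ)^d$ into $\m Q\oplus\m H^\circ$. The contraction
\[
b:=U^*\iota
\]
takes its values in $(\m H^\circ)^d$, because $\m Q\perp U(\m X^d\oplus\m R)$. Let $\m G^+\subset\m H^\circ$ be the closed span of the coordinates of these values, and regard $b$ as a full contraction into $(\m G^+)^d$. Put $\m H^+:=\m H^\circ\ominus\m G^+$ and $\m R^+:=\m D_{*,b}$.

For $x\in(\m H^+)^d$ and $g\in(\m G^+)^d$ we have $P_{\m Q}U(x+g)=\iota b^*g$. Hence
\[
\|P_{\m H^\circ}U(x+g)\|^2=\|x\|^2+\|g\|^2-\|b^*g\|^2=\|x\|^2+\|D_{*,b}g\|^2 .
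\]
So there is a unique colligation $U^+:(\m H^+)^d\oplus\m R^+\to\m H^+\oplus\m G^+=\m H^\circ$ with
\begin{equation}\label{step}
U(x+g)=\iota b^*g+U^+(x\oplus D_{*,b}g).
\end{equation}

\emph{Existence of a model.} Put $U_0:=U$ and $U_{n+1}:=U_n^+$, and let $\m H_n$ be the state space of $U_n$. The step applied to $U_n$ produces $\Theta_n$, $b_{n+1}$ and a decomposition
\[
\m H_n=\m X_n\oplus\m G_{n+1}\oplus\m H_{n+1}.
\]
With $\m H_Y:=\bigcap_n\m H_n$ we obtain $\m H=\m X_0\oplus\m G_1\oplus\m X_1\oplus\cdots\oplus\m H_Y$. Taking $g=0$ in \eqref{step} shows that $U=U_n$ on $\m H_n^d$ for every $n$. In particular
\[
U\m H_{n+1}^d\subset\m H_{n+1}\oplus\m G_{n+1}\subset\m H_n ,
\]
so $U$ restricts to a row isometry $\uu Y$ on $\m H_Y$. We have thus defined a chain $\sigma(U)$. On $\m X_n^d\oplus\m R_n$ the colligation $U_n$ equals $u_n$. Formula \eqref{step} for $U_{n-1}$, with $x=0$, therefore gives \eqref{modelG}. Hence $U=U_{\sigma(U)}$ after the identifications made.

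\emph{The chain of a model.} Now let $\sigma$ be any chain and apply the step to $U_\sigma$. Its restriction to $\m X_0^d\oplus\m R_0$ is $U_{\Theta_0}$. By Lemma \ref{real}(a) the reachable subspace is $\m X_0$, the symbol is $\Theta_0$, and $\iota=u_0|_{\m N_0}$. For $n\in\m N_0$ formula \eqref{model} gives $U_\sigma^*\iota n=j_1^*(n\oplus0)=b_1n$. As $b_1$ is full, $\m G^+=\m G_1$ and $b=b_1$. Comparing \eqref{step} with \eqref{modelG}, we see that $U_\sigma^+$ is the model of $(\Theta_1,b_2,\Theta_2,\ldots;\uu Y)$. By induction $\sigma(U_\sigma)=\sigma$.

\emph{Isomorphisms.} Let $w$ be an isomorphism from $U$ to $U'$ over $(\rho,v)$. Then $w\oplus(I\otimes v)$ intertwines $\uu V^U$ with $\uu V^{U'}$ and carries $Z$ to $Z'(I\otimes\rho)$. So $\Theta'v=(I\otimes\rho)\Theta$ and $w\m X=\m X'$. By \eqref{iota} we get $(w\oplus v)\iota=\iota'v$ on $\m N_\Theta$, and hence $b'v=w^{(d)}b$ there. Thus $w$ restricts to a unitary $v_1$ between the spaces $\m G^+$. By \eqref{step} it also restricts to an isomorphism from $U^+$ to $U'^+$ over $(v_1^{(d)}|_{\m R^+},v_1)$. Repeating this yields all $v_n$ and shows that $w\m H_Y=\m H_{Y'}$. So $\sigma(U)$ and $\sigma(U')$ are equivalent over $(\rho,v)$.

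Conversely, let $\sigma$ and $\sigma'$ be equivalent. The unitary $(I\otimes\rho_n)\oplus(I\otimes v_n)$ carries the functional model of $\Theta_n$ to that of $\Theta_n'$. It restricts to a unitary $\m X_n\to\m X_n'$ which, with $\rho_n$ and $v_n$, carries $u_n$ to $u_n'$. The direct sum of these unitaries, of the $v_n$ with $n\ge1$, and of a unitary intertwining $\uu Y$ and $\uu Y'$ is an isomorphism of the models.
\end{proof}

We say that a subspace $\m Z\subset\m H$ \emph{splits off} if $U$ is the direct sum of a row isometry on $\m Z$ and a colligation with state space $\m H\ominus\m Z$.

\begin{proposition}\label{props}
For $U=U_\sigma$ the following statements hold.
\begin{itemize}
\item[(a)] $\dim\ker U^*=\sum_{n\ge1}\dim\m D_{b_n}+\dim\ker\uu Y^*$.
\item[(b)] $\m G_0\cap\ker U^*=\ker\Theta_0\cap\ker b_1$.
\item[(c)] $\m H_Y$ is the largest subspace which splits off.
\end{itemize}
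\end{proposition}

\begin{proof}
(a) In \eqref{model} the $u_n$ are unitary, and $\dim\ker j_n^*=\dim\m D_{b_n}$ by \eqref{julia} with $t=b_n^*$.

(b) A vector $g\in\m G_0\cap\ker U^*$ must lie in $\m Q$. By Lemma \ref{kernel}, $g\in\m G_0$ lies in $\m Q$ exactly when $\Theta_0g=0$. In that case $g=\iota g$, so $U^*g=b_1g$.

(c) By \eqref{model}, $\m H_Y$ splits off. If $\m Z$ splits off, then $\m X$ and $\m Q$ are orthogonal to $\m Z$, and $b=U^*\iota$ takes values in $(\m H\ominus\m Z)^d$. So $\m Z\subset\m H^+$, and by \eqref{step} it splits off from $U^+$. Induction gives $\m Z\subset\m H_Y$.
\end{proof}

\section{From Schur Chains to Contractive Liftings and Back}

We now state the main result. Fix a row contraction $\uu C$. For every contractive lifting $\uu E$, minimal or not, \cite[Section 3]{DGH15} defines a multi-analytic operator $M_{C,E}:\Gamma\otimes\m D_E\to\Gamma\otimes\m D_C$. We recall the definition in the proof below and call its symbol the \emph{symbol of the lifting}.

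\begin{definition}
A Schur chain is \emph{admissible} if $\ker\Theta_0\cap\ker b_1=\{0\}$. Two chains with input space $\m D_C$ are \emph{equivalent} if they are equivalent over $(I,v)$ for some unitary $v$.
\end{definition}

Recall from Lemma \ref{kernel} that $\ker\Theta_0$ is contained in the domain of $b_1$.

\begin{theorem}\label{main}
Let $\uu C$ be any row contraction. The unitary equivalence classes of all contractive liftings of $\uu C$ are in one-to-one correspondence with the equivalence classes of admissible Schur chains with input space $\m D_C$. The lifting belonging to $\sigma$ acts on $\m H_C\oplus\m H_\sigma$ by
\begin{equation}\label{lift}
\uu E(y\oplus x)=\uu Cy\oplus P_{\m H_\sigma}U_\sigma(x\oplus D_Cy)\qquad(y\in\m H_C^d,\ x\in\m H_\sigma^d).
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] Its defect space is canonically isomorphic to $\m G_0$, and its symbol is $\Theta_0$.
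\item[(b)] $\dim\m D_{*,E}=\dim\m D_{*,C}+\sum_{n\ge1}\dim\m D_{b_n}+\dim\ker\uu Y^*$.
\item[(c)] $\m H_Y$ is the largest subspace of $\m H_A$ which reduces $\uu E$ to a row isometry.
\item[(d)] $\m H_C\oplus\m X_0$ is the smallest invariant subspace containing $\m H_C$. The lifting is minimal if and only if $\m G_1=\{0\}$ and $\m H_Y=\{0\}$.
\end{itemize}
\end{theorem}

If $\m G_1=\{0\}$ then $b_1=0$, and admissibility means that $\Theta_0$ is injective. So (d) recovers the main theorem of \cite{DGH15}.

We call $\uu Y$ the \emph{isometric summand} of the lifting and do not analyse it further. Any complete classification has to contain it, because an arbitrary row isometry can be added to a lifting as a direct summand. Once it is removed, we can say exactly when the symbol alone is a complete invariant.

\begin{corollary}\label{fibre}
Every symbol $\Theta:\m G\to\Gamma\otimes\m D_C$, injective or not, is the symbol of a contractive lifting without isometric summand. This lifting is unique up to unitary equivalence if $\Theta$ satisfies the Szeg\"o condition. Otherwise there is at least a continuum of inequivalent ones.
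\end{corollary}

\begin{proof}
If $\m N_\Theta=\{0\}$, then $\m G_1=\{0\}$ is forced, and $\ker\Theta\subset\m N_\Theta$ is trivial. So there is exactly one such chain. Otherwise take $\m G_1=\m N_\Theta$, $b_1n=(tn,0,\ldots,0)$ with $0<t\le1$, $\Theta_1=0$ and $\m G_2=\m H_Y=\{0\}$. These chains are admissible, and $t=\|b_1\|$ is invariant under equivalence.
\end{proof}

The next consequence covers the liftings for which $x\mapsto\sum_jE_jxE_j^*$ is unital, the case relevant to open quantum systems.

\begin{corollary}
If $\uu C$ is coisometric, its coisometric liftings correspond to the Schur chains with input space $\m D_C$ in which all $b_n$ are isometries and $\uu Y$ is a row unitary. There is no condition on $\Theta_0$.
\end{corollary}

\begin{proof}
Use Theorem \ref{main}(b). A chain with isometric $b_1$ is admissible.
\end{proof}

To prove Theorem \ref{main} we translate liftings into colligations. For a contractive lifting $\uu E$ and $y\in\m H_C^d$, $x\in\m H_A^d$ we have
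\[
\|\uu By+\uu Ax\|^2+\|D_E(y\oplus x)\|^2=\|x\|^2+\|y\|^2-\|\uu Cy\|^2=\|x\|^2+\|D_Cy\|^2 .
\]
Hence there is a colligation $U_E:\m H_A^d\oplus\m D_C\to\m H_A\oplus\m D_E$ with
\begin{equation}\label{UE}
U_E(x\oplus D_Cy)=(\uu By+\uu Ax)\oplus D_E(y\oplus x).
\end{equation}

\begin{lemma}\label{translate}
The map $\uu E\mapsto U_E$ induces a bijection from the unitary equivalence classes of contractive liftings onto the classes of colligations $U$ with input space $\m D_C$ and $\m G\cap\ker U^*=\{0\}$. Here colligations are identified if they are isomorphic over $(I,v)$ for some $v$.
\end{lemma}

\begin{proof}
The condition says that $P_{\m G}U$ has dense range in $\m G$, and this holds for $U_E$. Conversely, given such a $U$ with state space $\m H$, define
\[
\uu E^U(y\oplus x):=\uu Cy\oplus P_{\m H}U(x\oplus D_Cy).
\]
Then
\[
\|y\oplus x\|^2-\|\uu E^U(y\oplus x)\|^2=\|P_{\m G}U(x\oplus D_Cy)\|^2 .
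\]
So $\uu E^U$ is a contractive lifting, and $D_{E^U}(y\oplus x)\mapsto P_{\m G}U(x\oplus D_Cy)$ extends to a unitary from its defect space onto $\m G$. Under this unitary its colligation becomes $U$. Also $\uu E^{U_E}=\uu E$.

A unitary equivalence $I\oplus w$ of liftings makes $w$ an isomorphism of the colligations, with $v=(I\oplus w)^{(d)}|_{\m D_E}$. Conversely, an isomorphism $w$ over $(I,v)$ gives the unitary equivalence $I\oplus w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The correspondence, formula \eqref{lift} and the identification of $\m D_E$ with $\m G_0$ follow from Lemma \ref{translate}, Theorem \ref{coll} and Proposition \ref{props}(b).

(a) The restriction of $\uu V^E$ to $\m H_A\oplus(\Gamma\otimes\m D_E)$ is $\uu V^{U_E}$. By \eqref{UE} we have $(\uu V^E-\uu C)y=U_E(D_Cy)$ for $y\in\m H_C^d$. So $U_E|_{\m D_C}$ is the canonical identification of $\m D_C$ with the wandering subspace $\m L_C:=\overline{(\uu V^E-\uu C)\m H_C^d}$. By definition, $M_{C,E}$ is the projection onto $\bigoplus_\alpha V^E_\alpha\m L_C$, restricted to $\Gamma\otimes\m D_E$ and read through this identification. This is our $Z^*|_{\Gamma\otimes\m D_E}$.

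(b) By \eqref{UE}, $\tilde{\uu E}=(I_{\m H_C}\oplus U_E)(\tilde{\uu C}\oplus I_{\m H_A^d})$, after reordering the summands. The dimensions of the cokernels add in a product of isometries. Now use \eqref{julia} and Proposition \ref{props}(a).

(c) If $\m Z\subset\m H_A$ reduces $\uu E$ to a row isometry, then $D_E$ vanishes on $\m Z^d$, and \eqref{UE} shows that $\m Z$ splits off from $U_E$. The converse is clear from \eqref{lift}. Apply Proposition \ref{props}(c).

(d) By \eqref{lift}, $\m H_C\oplus\m X$ is invariant if and only if $U_E(\m X^d\oplus\m D_C)\subset\m X\oplus\m D_E$. The smallest such $\m X$ is $\m X_0$. Finally $\m H_\sigma=\m X_0$ exactly when $\m G_1$ and $\m H_Y$ vanish.
\end{proof}

\section{Characteristic Functions of Completely Non-unitary Row Contractions}

A lifting is \emph{completely non-unitary} if no nonzero subspace of $\m H_A$ reduces it to a row unitary. For such liftings we can put more information into the first term of the chain.

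Let $\m F:=\ker U_E^*$. Extend $U_E$ by the inclusion of $\m F$ to a unitary colligation
\[
\hat U_E:\m H_A^d\oplus(\m D_C\oplus\m F)\to\m H_A\oplus\m D_E .
\]
Its symbol is a column $\Xi=\binom{\Theta}{\Psi}$, where $\Theta$ is the symbol of the lifting and $\Psi:\m D_E\to\Gamma\otimes\m F$. We call $\Xi$ the \emph{enlarged symbol}. As usual, $\Psi$ is \emph{purely contractive} if $\|P_{e_\emptyset\otimes\m F}\Psi g\|<\|g\|$ for all $g\neq0$. A Schur chain is \emph{conservative} if all $b_n$ are isometries and $\m H_Y=\{0\}$.

\begin{theorem}\label{enlarged}
The unitary equivalence classes of completely non-unitary contractive liftings of $\uu C$ are in one-to-one correspondence with the classes of conservative chains $(\Xi,b_1,\Theta_1,\ldots)$ with input space $\m D_C\oplus\m F$ and purely contractive $\Psi$. Here $\m F$ is any Hilbert space, and equivalence is taken over $(I\oplus\rho,v)$ with arbitrary unitaries $\rho$ and $v$.

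For a given $\Xi$ with purely contractive $\Psi$ there is exactly one class if $d=1$ or if $\Xi$ satisfies the Szeg\"o condition. In all other cases there is at least a continuum of classes.
\end{theorem}

\begin{proof}
Let $\hat U$ be a unitary colligation with input space $\m D_C\oplus\m F$, and let $U$ be its restriction to $\m H^d\oplus\m D_C$. Then $\ker U^*=\hat U\m F$, so $\hat U$ is recovered from $U$ up to a unitary on $\m F$. Two restrictions are isomorphic over $(I,v)$ if and only if the unitary colligations are isomorphic over some $(I\oplus\rho,v)$.

The constant coefficient of $\Psi g$ is $P_{\m F}\hat U^*g$. Hence $\m G\cap\ker U^*=\{0\}$ if and only if $\Psi$ is purely contractive. A subspace splits off from $\hat U$ if and only if it splits off from $U$ and carries a row unitary. By Proposition \ref{props}(a) and (c), the unitary colligations from which no nonzero subspace splits off are those with conservative chains. The correspondence now follows from Lemma \ref{translate} and Theorem \ref{coll}.

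If $\m N_\Xi=\{0\}$ there is no choice after $\Xi$. If $d=1$, a full isometry is unitary. Then $\m R_n=\{0\}$, $\Theta_n=0$ and $\m N_n=\m G_n$ for $n\ge1$. Two such chains starting with $\Xi$ are equivalent by means of $v_0:=I$ and $v_n:=b_n'v_{n-1}b_n^*$.

Finally let $d\ge2$ and $\m N_\Xi\neq\{0\}$. For any unit vectors $\omega_n\in\C^d$ we obtain a conservative chain by setting
\begin{equation}\label{omega}
\m G_n=\m N_\Xi,\qquad b_ng=\omega_n\otimes g,\qquad\Theta_n=0\qquad(n\ge1).
\end{equation}
An equivalence between two of these chains gives $\omega_n'\otimes v_{n-1}g=\omega_n\otimes v_ng$ for $g\in\m N_\Xi$. So it forces $\C\omega_n=\C\omega_n'$ for all $n$.
\end{proof}

For $d=1$ one function therefore classifies all completely non-unitary liftings, as one expects from \cite{NF70}.

Now take $\m H_C=\{0\}$, so that a lifting is just a row contraction $\uu T$. Then $\uu V^{U_T}=\uu V^T$ and $\m F=\ker(\uu V^T)^*$. Hence $\Xi=\Psi$ is Popescu's characteristic function of $\uu T$, in the form recalled in \cite[Section 4]{DGH15}. Theorem \ref{enlarged} becomes the following statement.

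\begin{corollary}\label{cnu}
Completely non-unitary row contractions, up to unitary equivalence, correspond one-to-one to conservative Schur chains with purely contractive first term, up to equivalence over arbitrary $(\rho,v)$. The first term is the characteristic function.
\end{corollary}

Thus the free parameters $b_1,\Theta_1,b_2,\ldots$ carry the information which \cite{BV05} encodes in a Cuntz weight.

States of the Cuntz algebra $\m O_d$ and of its Toeplitz extension are described by constrained positive kernels in \cite{BJKW00,Fo99}. Theorem \ref{coll} gives free parameters for them too, in analogy with Verblunsky's theorem for measures on the circle.

\begin{corollary}
Let $2\le d<\infty$. The states of $\m O_d$ correspond one-to-one to the conservative Schur chains with input space $\C^d$ and output space $\C$, up to equivalence over $(I,I)$. For the Toeplitz extension the same holds with all chains having $\m H_Y=\{0\}$.
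\end{corollary}

\begin{proof}
A row isometry on $\m H\oplus\C\Omega$ is the same as a colligation $\m H^d\oplus\C^d\to\m H\oplus\C$. A subspace of $\m H$ is reducing exactly when it splits off. By Proposition \ref{props}(c), the unit vector $\Omega$ is therefore cyclic for the generated $C^*$-algebra exactly when $\m H_Y=\{0\}$. Now use the GNS construction, Theorem \ref{coll} and Proposition \ref{props}(a).
\end{proof}

\section{Examples and the Limits of Classification by Functions}

\begin{example}\label{ex:iter}
Let $d=1$, let $C=0$ on $\C$, and put
\[
E=\begin{pmatrix}0&0\\ \frac12&0\end{pmatrix},\qquad
E'=\begin{pmatrix}0&0&0\\ \frac12&0&0\\ \frac12&0&0\end{pmatrix}.
\]
Then $E$ is a minimal lifting of $C$, and $E'$ is a minimal lifting of $E$. But $\m H_C$ generates only a two-dimensional $E'$-invariant subspace. So iteration does not preserve minimality, contrary to the first assertion of the factorization theorem in \cite[Section 3]{DGH15}, which we have not used. Compare the minimal parts of iterated liftings studied in \cite{BDR22}.

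To find the chain of $E'$, note that it is equivalent to $\left(\begin{smallmatrix}0&0\\ s&0\end{smallmatrix}\right)\oplus0$ with $s=1/\sqrt2$. In this form $\m G_0=\C^3$, and \eqref{UE} gives
\[
\Theta_0(z)=(s,\ sz,\ 0),\qquad S_{\Theta_0}=\operatorname{diag}(s,0,1),\qquad b_1(g_1,0,g_3)=g_3 .
\]
Further $\m G_1=\C$, $\Theta_1=0$ and $\m G_2=\m H_Y=\{0\}$. The symbol is not injective, but the chain is admissible. Theorem \ref{main}(b) gives the correct $*$-defect $1+1+1=3$.
\end{example}

From now on let $2\le d<\infty$. Let $\m T$ be the class of completely non-unitary row contractions with defect $1$ and $*$-defect $0$. Its members are liftings with $\m H_C=\{0\}$, so any classification of all liftings with finite defects must classify $\m T$.

\begin{example}\label{ex:omega}
Let $\omega=(\omega_n)_{n\ge1}$ be unit vectors in $\C^d$. Take the chain with $\m R_0=\m H_Y=\{0\}$, $\m G_n=\C$ and $\Theta_n=0$ for all $n\ge0$, and $b_n1=\omega_n$. By Theorem \ref{main} it defines a row contraction $\uu T^\omega\in\m T$. As in \eqref{omega}, inequivalent row contractions arise from different sequences of lines $\C\omega_n$.

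By \eqref{modelG}, $\uu T^\omega$ acts on $\bigoplus_{n\ge1}\big(\C\varepsilon_n\oplus(\Gamma\otimes\omega_n^\perp)\big)$. It equals $\uu L\otimes I$ on the Fock summands, and
\begin{equation}\label{Tomega}
T^\omega_j\varepsilon_n=\langle e_j,\omega_n\rangle\,\varepsilon_{n-1}+e_\emptyset\otimes P_{\omega_n^\perp}e_j,\qquad\varepsilon_0:=0,
\end{equation}
where the last term lies in the $n$-th Fock summand. Give $\varepsilon_n$ the degree $-n$, and give $e_\alpha\otimes\omega_n^\perp$ the degree $|\alpha|-n+1$. Each $T_j^\omega$ raises the degree by one. Hence $\lambda\uu T^\omega$ is unitarily equivalent to $\uu T^\omega$ whenever $|\lambda|=1$.
\end{example}

We use these examples to show that no analogue of the Sz.-Nagy--Foias function classifies $\m T$. A symbol $\Theta g=\sum_\alpha e_\alpha\otimes\Theta_\alpha g$ defines the function
\[
\Theta(\uu Z)=\sum_\alpha Z_{\tilde\alpha}\otimes\Theta_\alpha
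\]
on the noncommutative ball of matrix tuples with $\|\sum_jZ_jZ_j^*\|<1$. Here $\tilde\alpha$ is the reversed word. The function determines the coefficients $\Theta_\alpha$.

The automorphisms of this ball also act on row contractions, and they map row isometries to row isometries \cite{Vo85,Po10}. We only need the rotations $\uu Z\mapsto\lambda\uu Z$, the interchange $\pi$ of $Z_1$ and $Z_2$, and the maps
\[
\varphi_g(\uu Z):=(\bar cZ_1+\bar a)^{-1}(aZ_1+c,\ Z_2,\ldots,Z_d),\qquad
g=\begin{pmatrix}a&c\\ \bar c&\bar a\end{pmatrix}\in SU(1,1),
\]
which satisfy $\varphi_g\varphi_h=\varphi_{gh}$.

\begin{definition}
Fix an index set $\Lambda$, finite sizes $p_i,q_i$ for $i\in\Lambda$, and a closed subgroup $\mathfrak G$ of $\prod_iU(p_i)\times U(q_i)$. It acts on families of symbols $\Theta^i:\C^{q_i}\to\Gamma\otimes\C^{p_i}$ by $\Theta^i\mapsto(I\otimes u_i)\Theta^iv_i^*$. A \emph{matrix invariant} is a map $J$ from $\m T$ to the orbit space which is constant on unitary equivalence classes.

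It is \emph{covariant} under an automorphism $\varphi$ if $J(\varphi(\uu T))\circ\varphi=J(\uu T)$ whenever $\uu T,\varphi(\uu T)\in\m T$. It is \emph{continuous} if it is continuous from the operator norm, on any fixed Hilbert space, to the quotient topology of coefficientwise convergence.
\end{definition}

The choice of $\mathfrak G$ covers both coincidence and equivalence of symbols. Covariance is the transformation law of Popescu's characteristic function \cite{Po10}.

\begin{theorem}\label{nogo}
Let $2\le d<\infty$ and let $J$ be a matrix invariant. In each of the following cases there are inequivalent row contractions in $\m T$ on which $J$ takes the same value.
\begin{itemize}
\item[(a)] $\Lambda$ is finite, and $J$ is continuous and covariant under rotations.
\item[(b)] $J$ is covariant under the automorphisms of the ball. Here $\Lambda$ is arbitrary and no continuity is assumed.
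\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $K:=\prod_{n\ge1}[0,1/n]$. For $t\in K$ put $\omega_n(t):=\cos t_n\,e_1+\sin t_n\,e_2$. Identify $\omega_n(t)^\perp$ with $e_1^\perp$ by the rotation through the angle $t_n$ in the first two coordinates. By \eqref{Tomega}, the row contractions $\uu T^{\omega(t)}$ then act on one space and satisfy
\[
\|\uu T^{\omega(t)}-\uu T^{\omega(t')}\|\le\sup_n|t_n-t_n'| .
\]
They are pairwise inequivalent, and $f(t):=J(\uu T^{\omega(t)})$ is continuous on the compact space $K$.

By Example \ref{ex:omega} and covariance, each orbit $f(t)$ is fixed by all rotations. So it consists of polynomials, by Lemma \ref{sym}(i). The sets on which these have degree at most $k$ are closed and cover $K$. By Baire's theorem one of them has an interior point, and hence contains cubes of every finite dimension.

The families of polynomials of degree at most $k$ form a finite-dimensional vector space on which the compact group $\mathfrak G$ acts linearly. By Hilbert's theorem, finitely many real invariant polynomials, say $m$, separate the orbits. If $f$ were injective we would obtain a continuous injection of an $(m+1)$-dimensional cube into $\mathbb R^m$. This contradicts invariance of domain.

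(b) Let $\uu T:=\uu T^\omega$ with $\omega_n=e_1$ for all $n$. We claim that $\varphi_g(\uu T)$ is unitarily equivalent to $\uu T$ for every $g\in SU(1,1)$.

Let $M_z$ be the bilateral shift on $L^2$ of the circle. The minimal isometric dilation $\uu V$ of $(M_z,0,\ldots,0)$ acts on $L^2\oplus(\Gamma\otimes e_1^\perp\otimes L^2)$. The invariant subspace generated by the Hardy space $H^2$ is
\[
\m K_0=H^2\oplus(\Gamma\otimes e_1^\perp\otimes H^2).
\]
Putting $\varepsilon_n=z^{-n}$ in \eqref{Tomega}, we see that $\uu T$ is the compression of $\uu V$ to $\m K_0^\perp$.

Each of the row isometries $\uu V$ and $\varphi_g(\uu V)$ lies in the norm closed unital algebra generated by the other. So they have the same invariant subspaces. Moreover, compression to the complement of an invariant subspace commutes with $\varphi_g$. It follows that $\varphi_g(\uu V)$ is a minimal isometric dilation of $(\mu(M_z),0,\ldots,0)$, where $\mu(z)=(az+c)/(\bar cz+\bar a)$.

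The unitary $h\mapsto(\bar cz+\bar a)^{-1}\,h\circ\mu$ on $L^2$ intertwines $M_z$ with $\mu(M_z)$ and maps $H^2$ onto itself. By uniqueness of the minimal dilation it extends to a unitary intertwining $\uu V$ with $\varphi_g(\uu V)$. The extension maps $\m K_0$ onto the $\varphi_g(\uu V)$-invariant subspace generated by $H^2$, which is again $\m K_0$. Compressing to $\m K_0^\perp$ proves the claim.

Covariance now gives $J(\uu T)\circ\varphi_g=J(\uu T)$ for all $g$. By Lemma \ref{sym}(ii), every function in $J(\uu T)$ is constant. Therefore $J(\pi(\uu T))=J(\uu T)\circ\pi=J(\uu T)$. But $\pi(\uu T)$ is the row contraction of Example \ref{ex:omega} with all $\omega_n=e_2$, and this is not equivalent to $\uu T$.
\end{proof}

So the infinite length of Schur chains and their dependence on the centre of the ball are not defects of the method. In the precise sense of Theorem \ref{nogo}, a classification by matrix-valued functions can avoid neither.

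\section{Appendix}

The following lemma was used in the proof of Theorem \ref{nogo}. Let $\Theta:\C^q\to\Gamma\otimes\C^p$ be a symbol with $p,q$ finite. Call an automorphism $\varphi$ a \emph{symmetry} of $\Theta$ if there are $u\in U(p)$ and $v\in U(q)$ with
\begin{equation}\label{symmetry}
\Theta(\varphi(\uu Z))=(I\otimes u)\,\Theta(\uu Z)\,(I\otimes v^*)\qquad\text{for all }\uu Z .
\end{equation}

\begin{lemma}\label{sym}
\begin{itemize}
\item[(i)] If all rotations are symmetries of $\Theta$, then $\Theta$ is a polynomial.
\item[(ii)] If all $\varphi_g$ with $g\in SU(1,1)$ are symmetries of $\Theta$, then $\Theta$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the circle group in (i) and $SU(1,1)$ in (ii). The triples $(g,u,v)$ satisfying \eqref{symmetry} form a closed subgroup $H$ of $G\times U(p)\times U(q)$. By assumption $H$ projects onto $G$. Hence its Lie algebra $\mathfrak h$ projects onto the Lie algebra of $G$.

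(i) The group $H$ contains a one-parameter subgroup $(e^{is},e^{isX},e^{isX'})$ with Hermitian matrices $X$ and $X'$. Differentiating $e^{is|\alpha|}\Theta_\alpha=e^{isX}\Theta_\alpha e^{-isX'}$ at $s=0$ gives
\[
|\alpha|\,\Theta_\alpha=X\Theta_\alpha-\Theta_\alpha X' .
\]
Thus $\Theta_\alpha=0$ as soon as $|\alpha|>\|X\|+\|X'\|$.

(ii) Since $\mathfrak{su}(1,1)$ is simple, Levi's theorem provides a Lie algebra homomorphism $\mathfrak{su}(1,1)\to\mathfrak h$ which is a right inverse of the projection. Its component in $\mathfrak u(p)\oplus\mathfrak u(q)$ is either zero or injective. It cannot be injective, because $\mathfrak{su}(1,1)$ has no invariant positive definite inner product. As $SU(1,1)$ is connected, we conclude that $\Theta\circ\varphi_g=\Theta$ for all $g$.

For $g=\operatorname{diag}(e^{is},e^{-is})$ we have $\varphi_g(\uu Z)=(e^{2is}Z_1,e^{is}Z_2,\ldots,e^{is}Z_d)$. This multiplies $\Theta_\alpha$ by $e^{iks}$ with $k\ge|\alpha|$. Hence $\Theta_\alpha=0$ for every nonempty word $\alpha$.
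\end{proof}

\end{document}
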